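\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Sampling Dynamics and Stable Mixing\\ in Almost All Large Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under the action-sampling dynamics, each revising agent best replies to a small sample of opponents' actions. Global convergence is known only for special classes of games, and in two-action coordination games stable mixing requires heterogeneous sample sizes. We show that when there are many actions, global convergence to a mixed state is the rule. Fix any finitely supported distribution of sample sizes, other than the one in which everybody observes a single action. In all but a vanishing fraction of $N\times N$ games with payoffs in $[0,1]$, there is a unique interior stationary state, every interior trajectory converges to it, and every strict Nash equilibrium is unstable. If the players' payoffs are correlated, or even identical, there is still a stable interior state that attracts all but a vanishing fraction of the initial states.
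\end{abstract}

\section{Introduction}

Many strategic situations offer each side a long list of options. As an example, suppose that a seller chooses one of $N$ ways to market a house, that a buyer chooses one of $N$ negotiating tactics, and that the payoffs depend idiosyncratically on how the two choices fit together. If the payoffs are drawn independently and $N$ is large, the game has a strict Nash equilibrium with probability close to $1-1/e$ (Goldberg, Goldman, and Newman, 1968). It also has long best-reply cycles. Will populations that learn to play such a game settle down, and if so, where?

\paragraph{Revision dynamics}
We study the \emph{action-sampling dynamics} (Sandholm, 2001; Osborne and Rubinstein, 2003). A new agent observes the actions of $k$ random opponents and adopts the best reply to her sample. The sample size $k$ is drawn from a distribution $\theta$. Agents make no mistakes, so every strict equilibrium is stationary.

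Arigapudi, Heller, and Schreiber (2021, 2025) discovered that these dynamics can lead from every interior state to a mixed state, even though strict equilibria are available. In their two-action games this is a delicate phenomenon. Stable mixing requires sample sizes to differ across agents. Global convergence to mixing requires, in addition, unbalanced payoffs and many agents who observe only one action. We ask whether stable mixing is exceptional or typical once one leaves two-action games.

\paragraph{Global convergence to a mixed state}
Our main result (Theorem \ref{thm:global}) shows that it is typical. Fix any finitely supported $\theta$ with $\theta(1)<1$. Then \emph{in almost all large games, the populations converge from every interior initial state to one and the same completely mixed state}. All strict equilibria are unstable, and no interior trajectory cycles. The condition on $\theta$ is also necessary. The initial state may be chosen after seeing the payoffs, and it may be arbitrarily close to a strict equilibrium.

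The intuition is as follows. With many actions, some action does almost perfectly against every observation in a given sample. The best reply is therefore tailored to the whole sample, and even one unusual observation changes it. Different pairs of actions generate different replies, so variety breeds more variety.

The difficulty is that a large game is full of exceptions. There are large sets of actions whose samples all have the same best reply, and a trajectory can start on such a set or on its ancestors. We overcome this with a counting principle (Lemma \ref{lem:count}): the number of exceptions in a small set of actions is at most proportional to the number of its members that are not best replies to samples from the set. Hence exceptions can be planted in the initial state, but the dynamics cannot replenish them.

\paragraph{Correlated payoffs and stable miscoordination}
Theorem \ref{thm:local} allows any dependence between the two payoff matrices. The mixed state remains asymptotically stable, and it attracts all but a vanishing fraction of the initial states. This includes common-interest games in which all agents have the same sample size. There, both populations earn the mean payoff of the matrix in the long run, although a strict equilibrium gives both of them almost the highest possible payoff.

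\paragraph{Structure}
Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:model} sets up the model. Section \ref{sec:local} establishes the stable mixed state. Section \ref{sec:global} proves global convergence, and Section \ref{sec:end} concludes. The text gives sketches of the longer arguments, and the appendix gives the complete proofs.

\section{Related Literature}\label{sec:lit}

\paragraph{Sampling dynamics}
Sandholm (2001) and Oyama, Sandholm, and Tercieux (2015) prove almost global convergence to a \emph{pure} equilibrium in games that have an (iterated) $p$-dominant equilibrium. The closest papers to this one are Arigapudi, Heller, and Schreiber (2021, 2025), who study hawk--dove and coordination games, including a class with more than two actions. All of these results rely on special payoff structures.

To test the stability of a strict equilibrium, we follow the effect of a single rare action in a sample. This idea is taken from those authors and from the literature on payoff sampling (Sethi, 2000; Sandholm, Izquierdo, and Izquierdo, 2020; Arigapudi, Heller, and Milchtaich, 2021). We also use the representation of mean-field dynamics by random trees; see Mach, Sturm, and Swart (2020).

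\paragraph{Learning in random games}
Rigorous results on dynamics in large random games mostly concern processes that move between pure profiles. With two players and independent payoffs, alternating best replies typically end in a cycle, while better replies typically reach a pure equilibrium if there is one (Amiet, Collevecchio, and Hamza, 2021; see also Heinrich et al., 2023). Mimun, Quattropani, and Scarsini (2024) treat correlated payoffs, and Johnston et al.\ (2026) treat more players. Karelas, Lugosi, and Zhang (2026) describe the best-reply cycles. Our proof of Proposition \ref{prop:pure} includes a second-moment count of cycles of the kind that they use.

For dynamics on mixed strategies, Galla and Farmer (2013) and Pangallo, Heinrich, and Farmer (2019) study Gaussian payoffs, mainly by simulation and by methods of statistical physics. They find that cycles and chaos are common in large games. Enough logit noise forces convergence in any game, but under such noise the strict equilibria are not stationary. In generic potential games, the best-reply dynamics converge to a pure equilibrium from almost every state (Swenson, Murray, and Kar, 2018). We are not aware of earlier results on sampling dynamics in random games.

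\section{Model}\label{sec:model}

\subsection{Large Games}
The two players have disjoint action sets $A_1,A_2$, each of size $N$. Let $A=A_1\cup A_2$. For opposing actions $a$ and $b$, let $u(a,b)\in[0,1]$ be the payoff of the player who uses $a$.

Each player's $N^2$ payoffs are drawn independently from a fixed atomless distribution, and they then remain fixed. Writing $H(t)=\Pr(u\ge1-t)$, we assume that for some constant $C$,
\begin{equation}\label{eq:doubling}
H(2t)\le C\cdot H(t)\qquad\text{for all }t>0.
\end{equation}
This holds for the uniform distribution, for all beta distributions, and for every density that is continuous and positive at $1$. The two players' matrices may depend on each other in any way. If they are independent, we speak of an \emph{independent game}.

\begin{defn}
A property holds in \emph{almost all large games} if its probability tends to one as $N\to\infty$.
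\end{defn}

For independent games with uniform payoffs, this probability is the volume of the set of games in $[0,1]^{2N^2}$ that have the property.

\subsection{Evolutionary Process}
A \emph{state} $p$ is a measure on $A$ with mass one on each $A_i$. It is \emph{interior} if every share $p(a)$ is positive. We use the norm $\|x\|=\max_i\sum_{a\in A_i}|x(a)|$, and we write $\bar p$ for the uniform state.

Fix a finitely supported distribution $\theta$ of positive sample sizes. Let $K$ be the largest size, and let $q=\theta(1)$. \emph{Until Theorem \ref{thm:global} we assume that $q<1$}, so that $K\ge2$. A \emph{sample} is a nonempty list of at most $K$ actions of one population. Its \emph{support} is the set of its entries. With probability one, each sample has a unique best reply
\[
\beta(b_1,\dots,b_k)=\arg\max_a\sum_{l=1}^k u(a,b_l).
\]

Let $w(p)$ be the state that gives, in each population, the distribution of the best reply to $k\sim\theta$ independent draws from the other population. The action-sampling dynamics are
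\begin{equation}\label{eq:dyn}
\dot p=w(p)-p,\qquad w(p)=q\,Rp+(1-q)\,v(p).
\end{equation}
Here $R$ is the linear map that moves the mass of each action $b$ to $\beta(b)$, and $v(p)$ describes the choices of the agents with $k\ge2$. Stationary, unstable, and asymptotically stable states are defined as usual.

Below, constants never depend on $N$, on the realized payoffs, or on the state. The terms $o(1)$ are uniform in the same sense.

\section{Stability of the Mixed Stationary State}\label{sec:local}

\subsection{Best Replies and Preliminary Results}
The \emph{rank} $z(a,b)=H(1-u(a,b))$ is uniform on $[0,1]$, and a low rank means a high payoff. Let $L=\log N$. For $1\le d\le K$, define
\[
\tau_d=L^2N^{-1/d},\qquad F_d(a)=\{b:z(a,b)\le\tau_d\},\qquad F(a)=F_K(a).
\]
We say that $a$ is \emph{effective} against the actions in $F(a)$. Note that $F_d(a)\subseteq F(a)$.

Let $\epsilon=1/(32K^2)$ and $j_N=\lceil\log L\rceil$, so that $L^{j_N}=N^{o(1)}$ and $q^{j_N}=o(1)$. A distribution on $A_i$ is \emph{diffuse} if its atoms are at most $N^{-1+2K\epsilon}$. We write $\beta^j$ for the $j$th iterate of the map $b\mapsto\beta(b)$. The following lemma is proved in Appendix \ref{app:basic}.

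\begin{lem}\label{lem:basic}
There is a constant $C_1\ge1$ such that almost all large games have the following properties.
\begin{enumerate}
\item[(a)] If a sample has $d$ distinct entries and best reply $a$, then all its entries lie in $F_d(a)$. Moreover, $|F_d(a)|\le2N\tau_d$ and $|\{b:\beta(b)=a\}|\le L$ for all $a$ and $d$.
\item[(b)] Let $1\le s\le N$ and $\lambda_d(s)=N^{\epsilon-1/d}+2C_1/s$. Every measure $\nu$ on $A_i$ with mass at most $1$ and atoms at most $1/s$ satisfies
\[
\sum_a\big(\nu(F_d(a))-\lambda_d(s)\big)_+\le C_1.
\]
In independent games this remains true when $\nu(F_d(a))$ is replaced by $\sum_{a':\beta^j(a')=a}\nu(F_d(a'))$, for any $j\le j_N$.
\item[(c)] If $2\le k\le K$ and $b_1,\dots,b_k$ are drawn independently from any diffuse distributions on $A_i$, then the law of $\beta(b_1,\dots,b_k)$ is within $o(1)$ of uniform.
\item[(d)] Suppose that $S_i\subseteq A_i$ and $|S_i|\ge0.99N$ for $i=1,2$, and that each $S_i$ contains the best replies to all samples of size $K$ from the other set. Then $S_i=A_i$ for $i=1,2$.
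\end{enumerate}
\end{lem}

\subsection{Stable Mixing}
If the agents with $k\ge2$ chose their actions uniformly, the stationary state would be
\[
p^\theta=(1-q)\sum_{j\ge0}q^jR^j\bar p.
\]
In particular, $p^\theta=\bar p$ when $\theta(1)=0$.

\begin{thm}\label{thm:local}
There is a constant $r_0>0$ such that the following holds, whatever the dependence between the two payoff matrices. Almost all large games have an interior, asymptotically stable state $p^*$ with $\|p^*-p^\theta\|=o(1)$. This state attracts
\begin{enumerate}
\item every state within distance $r_0$ of $p^\theta$, and
\item every state in which all shares are at most $N^{-1+\epsilon}$. Such states make up a fraction $1-o(1)$ of the state space.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of Proof]
Add a little mass to one action. It is observed together with many different actions, so the replies that it induces are spread over at least about $\sqrt N$ actions. After three such rounds they are almost uniform, whichever action was perturbed. Thus a power of the Jacobian of $w$ is small. Appendix \ref{app:local} contains the formal proof.
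\end{proof}

\begin{cor}
Let $\theta(1)=0$, and let $\mu$ be the mean of the payoff distribution. In almost all large games, every action earns $\mu+o(1)$ against $p^*$, so $p^*$ is an $o(1)$-Nash equilibrium. Almost all large common-interest games also have a strict equilibrium with payoff $1-o(1)$.
\end{cor}

\begin{proof}
By Hoeffding's inequality, all $2N$ actions earn $\mu+o(1)$ against $\bar p$, and hence against $p^*$. In a common-interest game the largest entry is a strict equilibrium. It tends to $1$ because \eqref{eq:doubling} implies that $H(t)>0$ for all $t>0$.
\end{proof}

\section{Global Convergence to the Mixed State}\label{sec:global}
This section deals with independent games. Trajectories may start anywhere, including on the boundary, unless we say otherwise.

\subsection{Coincidences among Best Replies}
Call an element of $U\subseteq A$ \emph{free} if it is not the best reply to any sample from $U$. Let $f(U)$ be the number of free elements. Adding an action to $U$ raises $f$ by at most one, and adding a best reply to a sample from $U$ does not raise it. Also, $f(U\cup U')\le f(U)+f(U')$. Let $C_2=K(K+1)$.

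\begin{lem}\label{lem:count}
Fix $M$. In almost all large independent games, every nonempty $U\subseteq A$ with $|U|\le M$ has a subset $X$ with $|X|\le C_2f(U)$ such that:
\begin{enumerate}
\item[(a)] each $a\in U$ is effective against at most $K$ elements of $U\setminus X$;
\item[(b)] if two samples from $U$ have different supports and the same best reply $a\in U$, then both supports lie in $X$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(c)] if $U$ contains the best replies to all its samples of size $K$, then there is a pure Nash equilibrium $(a^*,b^*)$ such that every sample from $U$ has best reply $a^*$ or $b^*$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:count}. The point is that the bound on $X$ depends on $f(U)$ rather than on $|U|$.

\subsection{Sufficient Conditions for Convergence}
The \emph{concentration} of a state or a distribution $\nu$ is $\eta(\nu)=\max_a\nu(F(a))$. This is the largest share against which a single action is effective.

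\begin{prop}\label{prop:spread}
There is a constant $\eta_1>0$ such that, in almost all large independent games, every trajectory with $\limsup_{t\to\infty}\eta(p(t))\le\eta_1$ converges to $p^*$.
\end{prop}

\begin{proof}[Sketch of Proof]
An action is chosen only if it is effective against the entire sample. When concentration is low, the replies are therefore spread over more actions than the observations. This continues until most of the mass is diffuse, and then Lemma \ref{lem:basic}(c) applies. Appendix \ref{app:spread} contains the formal proof.
\end{proof}

Low concentration can be brought about by a small group of agents whose actions are numerous but descend from few free actions.

\begin{defn}
A \emph{type} is a tuple $(g,s,f,M)$, where $g\in(0,1]$ and $s,f,M$ are positive integers with $s\ge8C_2(f+K)$. A state $p$ \emph{contains a seed} of this type if $p\ge g\nu$, where $\nu$ is a mixture of uniform distributions on $s$-element subsets of one $A_i$, and each of these subsets lies in some set $U$ with $|U|\le M$ and $f(U)\le f$.
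\end{defn}

\begin{prop}\label{prop:seed}
There is a constant $\eta_0>0$ with the following property. Fix a type and a number $\gamma\in(0,1]$. In almost all large independent games, a trajectory converges to $p^*$ if at some time $t$ either
\begin{enumerate}
\item[(a)] $p(t)$ contains a seed of this type, or
\item[(b)] $p(t)\ge\gamma\nu$ for some distribution $\nu$ on one $A_i$ with $\eta(\nu)\le\eta_0$.
\end{enumerate}
\end{prop}

\begin{proof}[Sketch of Proof]
By Lemma \ref{lem:count}, most pairs of actions from a seed have different best replies. The size of the seed therefore grows doubly exponentially with the number of rounds. Its mass shrinks, but the time that it needs to influence almost all agents grows only exponentially. In that time the rest of the population can cause only exponentially many coincidences, which are too few to concentrate the seed's descendants. Appendix \ref{app:seed} contains the formal proof.
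\end{proof}

\subsection{Trajectories without Seeds}

\begin{prop}\label{prop:dich}
Fix $\delta>0$. In almost all large independent games, every trajectory either converges to $p^*$ or eventually stays within distance $\delta$ of a pure Nash equilibrium.
\end{prop}

\begin{proof}[Sketch of Proof]
If the trajectory does not converge to $p^*$, then by Proposition \ref{prop:seed}(b) a bounded set of actions is effective against almost everybody. Lemma \ref{lem:count} then forces different lines of descent to merge, so that almost everybody uses one of a bounded number of actions. Repeatedly taking best replies to these actions yields either a seed or a small closed set. In the latter case Lemma \ref{lem:count}(c) applies. Appendix \ref{app:dich} contains the formal proof.
\end{proof}

\subsection{Instability of Pure Equilibria}

\begin{prop}\label{prop:pure}
There is a constant $\delta>0$ such that, in almost all large independent games, no interior trajectory stays forever within distance $\delta$ of a pure Nash equilibrium.
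\end{prop}

\begin{proof}[Sketch of Proof]
Near an equilibrium, a deviating agent is observed by $\sum_kk\theta(k)>1$ new agents on average. These agents typically deviate too. We show that the matrix describing which deviation induces which has spectral radius close to one. Hence a weighted mass of deviators grows exponentially. Appendix \ref{app:pure} contains the formal proof.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{thm:global}
Let $\theta$ be a finitely supported distribution of sample sizes.
\begin{enumerate}
\item If $\theta(1)<1$, then almost all large independent games have a unique interior stationary state $p^*$. This state is asymptotically stable, and
\[
\lim_{t\to\infty}p(t)=p^*\qquad\text{for every interior }p(0).
\]
Moreover, every pure Nash equilibrium is unstable.
\item If $\theta(1)=1$, then almost all large games have no interior stationary state.
\end{enumerate}
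\end{thm}

\begin{proof}
1. Take $p^*$ from Theorem \ref{thm:local} and $\delta$ from Proposition \ref{prop:pure}. An interior trajectory remains interior because $p(t)\ge e^{-t}p(0)$. Proposition \ref{prop:pure} thus excludes the second alternative in Proposition \ref{prop:dich}, and the trajectory converges to $p^*$. Uniqueness follows. So does the instability of the pure equilibria, since each of them is a limit of interior states.

2. A stationary state satisfies $p=Rp$. It can be interior only if $\beta$ maps $A_2$ onto $A_1$, which has probability $N!/N^N\to0$.
\end{proof}

\begin{rem}
The distribution $\theta$ is fixed before $N$ grows. In a fixed game, strict equilibria are stable once all samples are so large that one deviation cannot change the best reply. Our proof does not give a practical estimate of how large $N$ must be for a given $\theta$.
\end{rem}

\section{Conclusion}\label{sec:end}
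In two-action coordination games, stable mixing under action sampling needs a particular kind of heterogeneity. In almost all large games with independent payoffs, it is the outcome of every interior trajectory as soon as some agents observe two opponents. When the populations have identical interests, it is still the outcome from most initial states.

Our argument uses bounded payoffs, which make every observation in a sample matter. It does not cover Gaussian payoffs, sample sizes that grow with $N$, or the payoff-sampling dynamics. We leave these cases open.

\appendix
\section{Appendix}

\subsection{Standard Facts}
We use the Chernoff bounds. In particular, a sum $Y$ of independent indicators with mean at most $\mu$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(Y\ge n)\le(e\mu/n)^n\qquad\text{for }n\ge e\mu.
\end{equation}
We also use the inequality of McDiarmid (1989). If $\Phi$ is a function of independent variables, and changing the $l$th variable changes $\Phi$ by at most $c_l$, then $\Pr(\Phi\ge\mathbb E\Phi+t)\le\exp(-2t^2/\sum_lc_l^2)$.

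\paragraph{Flat distributions}
Let $1\le s\le N$. A measure on $A_i$ with mass at most $1$ and atoms at most $1/s$ is dominated by a mixture of uniform distributions on sets of size $\lfloor s\rfloor$. Indeed, these are the extreme points of the set of distributions with atoms at most $1/\lfloor s\rfloor$.

\paragraph{Comparing ranks}
There is a constant $\Lambda\ge1$ with the following property. Suppose that $a$ has rank at most $t$ against every entry of a sample, and that $a'$ does at least as well as $a$ against the sample. Then
\begin{equation}\label{eq:rank}
z(a',b)\le\Lambda t\qquad\text{for every entry }b.
\end{equation}
To see this, let $x$ be the largest loss $1-u(a,b)$ in the sample. Each loss of $a'$ is at most $Kx$, and $H(Kx)\le\Lambda H(x)\le\Lambda t$ by \eqref{eq:doubling}.

\paragraph{The dynamics}
On the state space, $w$ and $v$ are $K$-Lipschitz, and the derivative of $w$ is $K^2$-Lipschitz. Equation \eqref{eq:dyn} is equivalent to
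\begin{equation}\label{eq:int}
p(t)=e^{-t}p(0)+\int_0^te^{-t'}w(p(t-t'))\,dt'.
\end{equation}
For a distribution $\nu$ on $A_i$, let $\beta[\nu]$ be the law of the best reply to $K$ independent draws from $\nu$. Shares fall by a factor of at most $e$ per unit of time. Hence, with $c_0=\theta(K)e^{-K-1}$,
\begin{equation}\label{eq:step}
p(t)\ge g\nu\quad\Longrightarrow\quad p(t+1)\ge c_0g^K\beta[\nu].
\end{equation}

\paragraph{Genealogies}
The \emph{genealogy of duration $t$} is the following random ordered tree. The root draws an exponential age $t'$ with mean one. If $t'\ge t$, the root is a leaf. Otherwise it has $k\sim\theta$ children in the opposite population, which are the roots of independent genealogies of duration $t-t'$.

Label the leaves independently according to $p(0)$, and label each other node with the best reply to its children's labels. The law of the root's label solves \eqref{eq:int}, so it equals $p(t)$ on the root's population. The probability that the tree reaches depth $n$ is at most $(Kt)^n/n!$. For fixed $J$, the probability that it has a leaf at depth less than $J$ tends to zero as $t\to\infty$.

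A \emph{reply map} is a map $\phi(b)=\beta(b,b_2,\dots,b_k)$ with fixed \emph{partners} $b_2,\dots,b_k$, where $1\le k\le K$. If the labels of all leaves but one are fixed, the root's label is obtained from the remaining leaf by a composition of reply maps.

\subsection{Proof of Lemma \ref{lem:basic} (Best Replies)}\label{app:basic}
Except for the last sentence of (b), each estimate below involves the payoffs of one player only.

\paragraph{(a)}
Fix $d$ actions of one population. The probability that no opposing action has rank at most $((K+1)L/N)^{1/d}$ against all of them is at most $N^{-K-1}$. There are $O(N^K)$ such sets, so the first claim follows from \eqref{eq:rank}. The two remaining quantities are binomial, with means $N\tau_d\ge L^2$ and $1$. The Chernoff bounds and a union bound over $a$ give the claims about them.

\paragraph{(b)}
For nonempty sets $S$ and $T$, each within one population, let $E(S,T)$ count the pairs $(a',b)$ with $\beta^j(a')\in S$ and $b\in T\cap F_d(a')$. If $j=0$, this count is binomial with mean at most $\tau_d|S||T|$.

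If $j>0$ and the game is independent, condition on $\beta(b)$ and $z(\beta(b),b)$ for all $b\in A$. By (a), we may assume that each action has at most $L$ preimages. The remaining ranks are independent, and each is at most $\tau_d$ with probability at most $\tau_d$. At most $|T|$ of the counted pairs have $a'=\beta(b)$.

In both cases, $E(S,T)$ is at most $|T|$ plus a sum of independent indicators with mean at most $N^{\epsilon/2-1/d}|S||T|$. By \eqref{eq:chernoff}, this sum exceeds $N^{\epsilon-1/d}|S||T|+(8/\epsilon)(|S|+|T|)$ with probability at most $N^{-3(|S|+|T|)}$. Let $C_1=8/\epsilon+1$. A union bound shows that, with probability $1-o(1)$,
\[
E(S,T)\le N^{\epsilon-1/d}|S||T|+C_1(|S|+|T|)\qquad\text{for all }S,T,d,j.
\]

The sum in (b) is convex and increasing in $\nu$. We may therefore assume that $\nu$ is uniform on a set $T$ of size $\lfloor s\rfloor\ge s/2$. Let $S$ be the set of actions with a positive summand. The sum equals $E(S,T)/|T|-\lambda_d(s)|S|$, which is at most $C_1$.

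\paragraph{(c)}
By multilinearity, we may assume that each $b_l$ is uniform on a set $T_l$ of size $s=\lfloor N^{1-1/(16K)}\rfloor$. Split $A_i$ into $J=\lceil N^{1/4}\rceil$ blocks of almost equal size. Let $\mathcal E$ be the event that, for each opposing action $a$, the set $F_k(a)$ has at most $2N\tau_k/J$ elements in each block. Since $k\ge2$, we have $N\tau_k/J\ge N^{1/4}$, and so $\Pr(\mathcal E)\to1$.

Condition on $\mathcal E$. The $NJ$ vectors that list the payoffs of one action against one block remain independent, and the actions $a$ remain exchangeable. For a sample with $k$ distinct entries, let $\tilde\beta$ be the best reply among those $a$ for which $F_k(a)$ contains the sample, if there is any such $a$. Fix a set $S$ of opposing actions. Let $\Phi$ be the fraction of the samples in $T_1\times\dots\times T_k$ that have distinct entries and satisfy $\tilde\beta\in S$. Exchangeability gives $\mathbb E\Phi\le|S|/N$.

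Changing the vector of one action $a$ and one block affects only samples that meet the block and lie in $F_k(a)$ before or after the change. Hence $\Phi$ changes by at most
\[
\frac{2k(2N\tau_k)^k}{Js^k}\le N^{-19/16+o(1)}.
\]
The sum of the $NJ$ squares of these bounds is at most $N^{-9/8+o(1)}$. By McDiarmid's inequality,
\[
\Pr\big(\Phi\ge|S|/N+N^{-1/32}\,\big|\,\mathcal E\big)\le\exp\big(-N^{17/16-o(1)}\big).
\]
This allows a union bound over the at most $2^{(k+1)N}$ choices of $S,T_1,\dots,T_k$. By (a), $\tilde\beta=\beta$ on samples with distinct entries, and the other samples have probability at most $k^2/s$. Thus the best reply lies in $S$ with probability at most $|S|/N+o(1)$, simultaneously for all $S$. This proves (c).

\paragraph{(d)}
Let $c=1/(4\Lambda)$ and $G(a)=\{b:z(a,b)\le c/\sqrt N\}$. Condition on the payoffs of $a$, and split $G(a)$ into as many disjoint pairs $\{b,b'\}$ as possible. By \eqref{eq:rank}, the sample $(b,b',\dots,b')$ of size $K$ has best reply $a$ with probability at least $1-N(\Lambda c/\sqrt N)^2=15/16$. These events are independent across pairs. By the Chernoff bounds, with probability $1-o(1)$ every action $a$ is the best reply for at least $c\sqrt N/4$ of its pairs.

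Suppose that $n=|A_1\setminus S_1|\ge|A_2\setminus S_2|$ and $n\ge1$; the other case is symmetric. If $a\in A_1\setminus S_1$, each of these pairs must meet $A_2\setminus S_2$. So there are two sets of size $n\le N/100$ that span at least $nc\sqrt N/4$ pairs $(a,b)$ with $b\in G(a)$. For two given sets, the expected number of such pairs is at most $nc\sqrt N/100$. By \eqref{eq:chernoff}, such sets exist with probability at most $\sum_{n\ge1}N^{2n}(4e/100)^{nc\sqrt N/4}=o(1)$. \qed

\subsection{Proof of Theorem \ref{thm:local} (Stable Mixing)}\label{app:local}
Let $\hat p=(1-q)\sum_{j\le j_N}q^jR^j\bar p+q^{j_N+1}\bar p$. Then $\|\hat p-p^\theta\|=o(1)$, and by Lemma \ref{lem:basic}(a) the atoms of $\hat p$ are at most $N^{-1+o(1)}$. Since $p^\theta=qRp^\theta+(1-q)\bar p$, Lemma \ref{lem:basic}(c) gives $\|w(\hat p)-\hat p\|=o(1)$.

\paragraph{Step 1: the Jacobian.}
On vectors that sum to zero in each population, the derivative of $w$ at $\hat p$ is
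\[
W=qR+\sum_{k\ge2}k\theta(k)P_k.
\]
Here $P_k$ is the Markov kernel that sends $b$ to $\beta(b,b_2,\dots,b_k)$, with partners drawn independently from $\hat p$.

Let $\nu$ have mass at most $1$ and atoms at most $1/s$. In $P_k\nu$, samples with repeated entries have mass $o(1)$. By Lemma \ref{lem:basic}(a), the other samples give action $a$ a mass of at most
\[
\nu(F_k(a))\,\hat p(F_k(a))^{k-1}\le\nu(F_k(a))\,N^{-(k-1)/k+o(1)}.
\]
By Lemma \ref{lem:basic}(b), after a mass of $o(1)$ is removed, the atoms of $P_k\nu$ are at most $N^{o(1)}(N^{-1+\epsilon}+N^{-1/2}/s)$. The map $R$ multiplies the largest atom by at most $L$.

Now apply to a point mass a product of a fixed number of the kernels $R,P_2,\dots,P_K$. Up to a mass of $o(1)$, the atoms are at most $N^{-1/2+o(1)}$ after the first factor of the form $P_k$, and at most $N^{-1+\epsilon+o(1)}$ after the second. After the third, the distribution is within $o(1)$ of uniform by Lemma \ref{lem:basic}(c), whatever the starting point. Later factors do not increase distances. So a product with at least three such factors has norm $o(1)$ on zero-sum vectors. Every product has norm at most one. Thus, for fixed $m\ge3$,
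\[
\|W^m\|\le o(1)+\sum_{l=0}^2\binom ml K^lq^{m-l}.
\]
As $q<1$, we can fix $m$ such that $\|W^m\|\le1/2$ for large $N$.

\paragraph{Step 2: contraction.}
Define $\|x\|_*=\sum_{l=0}^{m-1}2^{l/m}\|W^lx\|$ for zero-sum $x$. Then
\[
\|x\|\le\|x\|_*\le2mK^m\|x\|\qquad\text{and}\qquad\|Wx\|_*\le2^{-1/m}\|x\|_*.
\]
The derivative of $w$ is $K^2$-Lipschitz. Hence there are constants $r>0$ and $\chi<1$ such that $w$ is a $\chi$-contraction, in the norm $\|\cdot\|_*$, on the convex set $\mathcal B$ of states with $\|p-\hat p\|_*\le r$. Since $\|w(\hat p)-\hat p\|_*=o(1)$, the map $w$ sends $\mathcal B$ into itself. Its fixed point $p^*\in\mathcal B$ satisfies $\|p^*-\hat p\|=o(1)$.

By convexity, the dynamics preserve $\mathcal B$. On $\mathcal B$, \eqref{eq:int} and Gronwall's inequality give $\|p(t)-p^*\|_*\le e^{-(1-\chi)t}\|p(0)-p^*\|_*$. This proves asymptotic stability, as well as part 1 with $r_0=r/(4mK^m)$.

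We have $p^*\ge(1-q)v(p^*)$ and $\|v(p^*)-\bar p\|=o(1)$. So the support of $p^*$ has $(1-o(1))N$ actions in each population. It is closed under best replies to samples of size $K$. By Lemma \ref{lem:basic}(d), $p^*$ is interior.

\paragraph{Step 3: the basin.}
Let all shares of $p(0)$ be at most $N^{-1+\epsilon}$. Let $y$ solve $\dot y=qRy+(1-q)\bar p-y$ with $y(0)=p(0)$. Then $\|y(t)-p^\theta\|\le2e^{-(1-q)t}$. Fix $T$ such that this bound is at most $r_0/2$ at $t=T$.

The state $y(t)$ is a mixture of the states $R^jp(0)$ and $R^j\bar p$, each with weight at most $q^j$. Those with $j\le j_N$ are diffuse. By Lemma \ref{lem:basic}(c), $\|v(y(t))-\bar p\|=o(1)$, so $y$ solves \eqref{eq:dyn} up to an error of $o(1)$. Gronwall's inequality gives $\|p(T)-y(T)\|=o(1)$, and part 1 applies to $p(T)$.

Finally, the fraction of the states in which some share exceeds $N^{-1+\epsilon}$ is at most $2N(1-N^{-1+\epsilon})^{N-1}=o(1)$. \qed

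\subsection{Proof of Lemma \ref{lem:count} (Coincidences)}\label{app:count}
Give an ordered pair $(a,b)$ with $b\in F(a)$ the \emph{weight} $1/d$, where $d$ is the least integer such that $b\in F_d(a)$. Give all other pairs weight zero. The weights are independent.

We claim that, with probability $1-o(1)$, the total weight within each set $U$ with $|U|\le M$ is at most $|U|$. There are finitely many patterns of weights on $n\le M$ points. A pattern of total weight $\omega>n$ occurs somewhere in $A$ with probability at most $(2N)^nL^{2M^2}N^{-\omega}=o(1)$. This proves the claim.

For each non-free $a\in U$, let $D(a)$ be a smallest support of a sample from $U$ with best reply $a$. For free $a$, let $D(a)=\emptyset$. By Lemma \ref{lem:basic}(a), the pairs $(a,b)$ with $b\in D(a)$ have total weight at least $|U|-f(U)$. Call the other pairs of positive weight in $U$ \emph{extra}. Each has weight at least $1/K$, so there are at most $Kf(U)$ of them.

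Let $X$ be the union of the sets $F(a)\cap U$ over all $a$ that have an extra pair $(a,b)$. Then $|X|\le(K+1)Kf(U)$. If $a$ has an extra pair, then $F(a)\cap U\subseteq X$, so every sample from $U$ with best reply $a$ lies in $X$. Otherwise $F(a)\cap U=D(a)$, and by minimality every such sample has support $D(a)$. This proves (a) and (b).

In case (c), $U$ contains $\beta(b)$ for each $b\in U$. The $|U|$ pairs $(\beta(b),b)$ have weight one, so no other pair in $U$ has positive weight. Take $b,b'\in U$ in the same population, and let $a\in U$ be the best reply to a sample of size $K$ with support $\{b,b'\}$. Both $(a,b)$ and $(a,b')$ have positive weight, so $\beta(b)=a=\beta(b')$. Hence all actions in $U\cap A_2$ have a common best reply $a^*\in U$, and all actions in $U\cap A_1$ have a common best reply $b^*\in U$. These two actions form an equilibrium, and they are the best replies to all samples from $U$. \qed

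\subsection{Proof of Proposition \ref{prop:spread} (Low Concentration)}\label{app:spread}
Let $\Omega$ be the set of limit points of the trajectory. Then $\eta\le\eta_1$ on $\Omega$. Each $p\in\Omega$ lies on a two-sided trajectory in $\Omega$, so by \eqref{eq:int} it lies in the convex hull of $w(\Omega)$. Iterating the decomposition in \eqref{eq:dyn}, we get
\begin{equation}\label{eq:omega}
p=(1-q)\sum_{j\ge0}q^jR^jv_j,\qquad v_j\in\operatorname{conv}v(\Omega).
\end{equation}
Define $\Delta_s(p)=\max_i\sum_{a\in A_i}(p(a)-1/s)_+$ and $\Delta(s)=\max_{p\in\Omega}\Delta_s(p)$. As $\Delta_s$ is convex,
\begin{equation}\label{eq:Delta}
\Delta(s)\le\max\{\Delta_s(R^jv(p)):p\in\Omega,\ j\le j_N\}+o(1).
\end{equation}
Given $p\in\Omega$, a population, and $s$, split the population's distribution into the \emph{light} part $\nu=\min(p,1/s)$ and a remainder. The remainder has mass at most $\Delta(s)$.

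\paragraph{Step 1: scales $s\le N^{1/(2K)}$.}
A sample of size $k\ge2$ has no light draw with probability at most $\Delta(s)^2$. By Lemma \ref{lem:basic}(a), it has a light draw and best reply $a'$ with probability at most $K\eta_1\nu(F(a'))$.

At these scales $\lambda_K(s)\le3C_1/s$. Take $\eta_1\le1/(8KC_1)$, so that $K\eta_1\lambda_K(s)\le1/(2s)$. The last sentence of Lemma \ref{lem:basic}(b) and \eqref{eq:Delta} give, for large $N$,
\[
\Delta(2s)\le\Delta(s)^2+\zeta,\qquad\text{where }\zeta=2KC_1\eta_1\le1/4.
\]
We have $\Delta(1)=0$, and $\Delta(s)\le2\zeta$ implies $\Delta(2s)\le2\zeta$. Since $\Delta$ is nondecreasing, induction gives $\Delta(N^{1/(2K)})\le2\zeta$.

\paragraph{Step 2: scales $s=N^\sigma$ with $1/(2K)\le\sigma\le1$.}
Except with probability $K\Delta(s)+o(1)$, all $k$ draws are light and distinct. Such samples give $a$ a mass of at most $\nu(F_k(a))^k$. If $\nu(F_k(a))>2\lambda_k(s)$, this mass is at most $2\eta_1(\nu(F_k(a))-\lambda_k(s))$. By Lemma \ref{lem:basic}(b), these terms add up to at most $2C_1\eta_1$. Every other action receives at most
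\[
(2\lambda_k(s))^k\le N^{-\min(2\sigma,\,1-K\epsilon)+o(1)}.
\]
The map $R^j$ multiplies this bound by at most $L^{j_N}=N^{o(1)}$. So, for $\sigma'=\min(3\sigma/2,\,1-2K\epsilon)$,
\[
\Delta(N^{\sigma'})\le K\Delta(N^\sigma)+2C_1\eta_1+o(1).
\]
After a number of iterations that depends only on $K$, we get $\Delta(N^{1-2K\epsilon})\le C\eta_1$, where $C$ depends only on $K$.

\paragraph{Step 3: conclusion.}
Each $p\in\Omega$ is within $2C\eta_1$ of a state that is diffuse in both populations. Lemma \ref{lem:basic}(c) gives $\|v(p)-\bar p\|\le2KC\eta_1+o(1)$ on $\Omega$. By \eqref{eq:omega}, $\|p-p^\theta\|$ obeys the same bound. For small $\eta_1$ this is less than $r_0$, and Theorem \ref{thm:local} applies. \qed

\subsection{Proof of Proposition \ref{prop:seed} (Seeds)}\label{app:seed}
In this proof and the next, Lemma \ref{lem:count} is applied only to sets whose sizes are bounded by constants.

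\paragraph{Step 1: seeds grow.}
Suppose that $p(t)\ge g\nu$ is a seed of type $(g,s,f,M)$. Consider $K$ independent draws from $\nu$. Condition on the sets $Z,Z'$ from which the first two are drawn, and on the other draws $b_3,\dots,b_K$. Let $U$ consist of the sets that contain $Z$ and $Z'$ in the definition of a seed, the actions $b_3,\dots,b_K$, and all replies $\beta(b,b',b_3,\dots,b_K)$ with $b\in Z$ and $b'\in Z'$. Then $f(U)\le2f+K$. Thus $X\cup\{b_3,\dots,b_K\}$ has at most $2C_2(f+K)\le s/4$ elements.

At least $(3s/4)(3s/4-1)/2\ge s^2/8$ two-element sets $\{b,b'\}$, with $b\in Z$ and $b'\in Z'$, avoid these elements. By Lemma \ref{lem:count}(b) they have distinct replies, and each of these replies has conditional probability at least $1/s^2$. Hence $\beta[\nu]\ge\nu'/8$, where $\nu'$ is a mixture of uniform distributions on sets of $\lceil s^2/8\rceil$ such replies. By \eqref{eq:step}, $p(t+1)$ contains a seed of type
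\[
\big(c_0g^K/8,\ \lceil s^2/8\rceil,\ 2f+K,\ 2M+K+s^2\big).
\]
This is a type because $s\ge16$. After $r$ rounds we obtain a type $(g_r,s_r,f_r,M_r)$ with
\[
\log(1/g_r)=O(K^r),\qquad s_r\ge2^{2^r},\qquad f_r=O(2^r).
\]

\paragraph{Step 2: seeds lower the concentration.}
We claim that for every type and every $\delta\in(0,1)$ there is a constant $T$ such that a seed at time $t_0$ implies $\eta(p(t))\le\delta$ for all $t\in[t_0+T,t_0+T+1]$.

Apply $r$ rounds of Step 1 and reset the clock, so that $p(0)\ge g_r\nu$. In the genealogy, \emph{mark} the leaves that are drawn from the component $g_r\nu$. Let $m_i(t)$ be the probability that a genealogy of duration $t$ with root in population $i$ has a marked leaf. If $i'$ is the other population, then
\[
\dot m_i=\sum_k\theta(k)\big(1-(1-m_{i'})^k\big)-m_i\ge m_{i'}+(1-q)m_{i'}(1-m_{i'})-m_i.
\]
Let $m=\min(m_1,m_2)$. Then $m(1)\ge g_r/e$. The right-hand side is increasing in $m_{i'}$, so $\dot m\ge(1-q)m(1-m)$ almost everywhere. Hence $m(t)\ge1-\delta/3$ for all $t\ge T_r$, where $T_r=O(K^r)$. Choose $n=O(K^r)$ such that genealogies of duration at most $T_r+1$ reach depth $n$ with probability at most $\delta/3$.

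Fix $t\in[T_r,T_r+1]$ and an action $a$. Condition on the tree and its marks, and assume that it has depth below $n$ and a marked leaf. Condition also on the set $Z$ from which the first marked leaf is drawn, and on the labels of all other leaves. The root's label is then obtained by applying at most $n$ fixed reply maps to a uniform element of $Z$.

Let $U$ consist of the set that contains $Z$ in the definition of a seed, the action $a$, the partners of these maps, and all successive images of the elements of $Z$. Then $|X|\le C_2(f_r+Kn+1)$. Follow the elements of $Z$ through the maps. Before each map, discard those elements whose current image lies in $X$ or is a partner of that map. By Lemma \ref{lem:count}(b), the images of the remaining elements stay distinct. So at most $|X|+K$ elements are discarded at each step. By Lemma \ref{lem:count}(a), at most $|X|+K$ of the others end in $F(a)$. Therefore
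\[
p(t)(F(a))\le\frac{2\delta}3+\frac{(n+1)\big(C_2(f_r+Kn+1)+K\big)}{s_r}
=\frac{2\delta}3+O\big(K^{2r}2^{-2^r}\big).
\]
For a large constant $r$ this is at most $\delta$. The claim holds with $T=r+T_r$.

\paragraph{Step 3: condition (b) produces a seed.}
Fix an integer $h$ with $h^2\ge16C_2(h+K)$, and let $\eta_0=h^{-4}$. Suppose that $p(t)\ge\gamma\nu$ and $\eta(\nu)\le\eta_0$. Draw $x_1,\dots,x_h$, $y_1,\dots,y_h$, and $b_3,\dots,b_K$ independently from $\nu$. Each of the $h^2$ replies $\beta(x_l,y_{l'},b_3,\dots,b_K)$ has law $\beta[\nu]$.

Of any two of these samples, the second contains a draw that is independent of the first. The two replies can agree only if the first reply is effective against this draw, which has probability at most $\eta_0$. So all $h^2$ replies are distinct with probability at least $1/2$. Note that $\beta[\nu]$ is the expectation of their empirical distribution. By \eqref{eq:step}, $p(t+1)$ contains a seed of type $(c_0\gamma^K/2,\ h^2,\ 2h+K,\ h^2+2h+K)$. This reduces (b) to (a).

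\paragraph{Step 4: conclusion.}
Assume (a), and let $\mathcal T$ be the set of times at which $\eta(p(t))\le\min(\eta_0,\eta_1)$. It is nonempty by Step 2. Step 3 with $\gamma=1$, followed by Step 2, gives a constant $T'$ such that $t\in\mathcal T$ implies $[t+T',t+T'+1]\subseteq\mathcal T$. Thus $\mathcal T$ contains $[t+lT',t+lT'+l]$ for all integers $l\ge1$, and hence all large times. Proposition \ref{prop:spread} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:dich} (Trajectories without Seeds)}\label{app:dich}
A \emph{line} in a product space is obtained by fixing all coordinates but one.

\begin{lem}\label{lem:lines}
Let $\xi$ be a function on a product of at most $\ell$ finite probability spaces, let $G$ be an event, and let $\zeta\in(0,1)$. Suppose that $\xi$ takes at most $m$ values on the intersection of $G$ with each line. Then, outside a subset of $G$ of probability at most $\ell m\zeta$, every value that $\xi$ takes on $G$ has probability at least $\zeta^\ell$.
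\end{lem}

\begin{proof}
Whenever the remaining points of $G$ with a given value on a given line have conditional probability below $\zeta$ on that line, delete them. Repeat for as long as possible. Each pair of a line and a value is used at most once, so the deleted set has probability at most $\ell m\zeta$.

Let $S$ be a nonempty level set of $\xi$ in what remains. Every line that meets $S$ gives it conditional probability at least $\zeta$. With $n$ coordinates, this implies $\Pr(S)\ge\zeta^n$ by induction. Indeed, each nonempty slice of $S$ with a fixed last coordinate has conditional probability at least $\zeta^{n-1}$, and the values of the last coordinate with nonempty slices have probability at least $\zeta$.
\end{proof}

Consider a trajectory that does not converge to $p^*$. Fix $\gamma>0$ with $2K\gamma<\min(\delta,1/2)$.

\paragraph{Step 1: covering.}
Fix $\gamma'\in(0,1)$. For $B\subseteq A$, write $F(B)=\bigcup_{a\in B}F(a)$. We claim that for every $t$ there is a set $B$ with $|B|\le n_0=2\lceil1/(\gamma'\eta_0)\rceil$ such that $F(B)$ carries all but $\gamma'$ of each population in $p(t)$.

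Build $B$ one action at a time. If the uncovered part of a population has mass at least $\gamma'$, then by Proposition \ref{prop:seed}(b) its normalization has concentration above $\eta_0$. So one more action covers a further mass of at least $\gamma'\eta_0$. The claim follows.

\paragraph{Step 2: merging.}
Fix $J$ with $(J+1)(1-1/C_2)^J\le1/2$. This choice depends only on $K$. Let $|B|\le n_0$, and let $m=2C_2(2n_0+KJ)+1$. Consider $J$ successive reply maps, and those inputs that lie in $F(B)$ together with all their successive images. We claim that these inputs have fewer than $m$ final images.

Suppose not. Let $Y_0$ consist of $m$ such inputs with distinct final images, and let $Y_1,\dots,Y_J$ be its successive images. Each of these sets has $m$ elements. Put $V_l=Y_l\cup\dots\cup Y_J$, and let $U_l$ consist of $V_l$, $B$, and all the partners. For $l<J$, every element of $V_{l+1}$ is a best reply to a sample from $U_l$. Hence
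\[
f(U_l)\le|V_l|-|V_{l+1}|+n_0+KJ.
\]
Since $V_l\subseteq F(B)$, Lemma \ref{lem:count}(a) gives $|V_l|\le C_2f(U_l)+Kn_0$. Together these inequalities yield
\[
|V_{l+1}|\le(1-1/C_2)|V_l|+2n_0+KJ.
\]
As $|V_0|\le(J+1)m$, we get $m=|V_J|\le m/2+C_2(2n_0+KJ)$. This contradicts the choice of $m$.

\paragraph{Step 3: few actions carry most of the mass.}
We claim that there are constants $T$ and $\alpha>0$ such that, for $t\ge T$, the actions with share below $\alpha$ have total mass at most $\gamma$ in each population.

Choose $T$, and then $\ell$, so that with probability at least $1-\gamma/3$ the genealogy of duration $T$ has at most $\ell$ nodes and no leaf at depth less than $J$. Call such trees \emph{regular}. Let $c>0$ be the least probability of a possible tree with at most $\ell$ nodes. Represent $p(t)$ by this genealogy, with leaves drawn from $p(t-T)$. Apply Step 1 to $p(t)$ with $\gamma'=c\gamma/(3\ell)$, and let $B$ be the resulting set.

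Condition on a regular tree. The subtree below any node is itself a possible tree with at most $\ell$ nodes, so the law of that node's label is dominated by $p(t)/c$. Hence the event $G$ that all labels lie in $F(B)$ has probability at least $1-\gamma/3$.

Vary one leaf and fix the others. By Step 2, applied to the last $J$ maps on the path from that leaf to the root, the root takes fewer than $m$ labels on $G$. Apply Lemma \ref{lem:lines} with $\zeta=\gamma/(3\ell m)$. With probability at least $1-2\gamma/3$, the root has a label whose probability given the tree is at least $\zeta^\ell$. Such a label has share at least $\alpha=c\zeta^\ell$ in $p(t)$. Adding the probability of an irregular tree proves the claim.

\paragraph{Step 4: conclusion.}
Fix $t\ge T$, and let $Q$ be the set of actions with share at least $\alpha$. Then $|Q|\le f=\lceil2/\alpha\rceil$. Let $s=8C_2(f+K)$. Starting from $Q$, repeatedly add one new best reply to a sample of size $K$ from the current set. The number of free elements stays at most $f$.

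Suppose that $2s$ additions are possible. By repeated use of \eqref{eq:step}, and because shares fall by a factor of at most $e$ per unit of time, all actions in the resulting set have shares above a positive constant at time $t+2s$. At least $s$ of them belong to one population. So $p(t+2s)$ contains a seed of a fixed type, which contradicts Proposition \ref{prop:seed}(a).

The process therefore stops at a set of size at most $f+2s$, to which Lemma \ref{lem:count}(c) applies. A sample lies in $Q$ with probability at least $1-K\gamma$. Hence $w(p(t))$ is within $2K\gamma$ of a pure Nash equilibrium. Distinct pure states are at distance $2$, and $w(p(t))$ is continuous in $t$, so this equilibrium is the same for all $t\ge T$. By \eqref{eq:int}, $p(t)$ eventually stays within $\delta$ of it. \qed

\subsection{Proof of Proposition \ref{prop:pure} (Instability of Pure Equilibria)}\label{app:pure}
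Let $\kappa=\sum_kk\theta(k)>1$, and fix $\rho_0\in(1/\kappa,1)$. For a profile $(a^*,b^*)$, let $A'=A\setminus\{a^*,b^*\}$. For $b\in A'$, let $\phi_k(b)$ be the best reply to the sample that consists of $b$ and $k-1$ copies of the profile's action in the same population. Define the nonnegative matrix
\[
P(b,a)=\sum_k\frac{k\theta(k)}{\kappa}\,\mathbf 1\{\phi_k(b)=a\},\qquad a,b\in A',
\]
and let $\rho$ be its spectral radius.

\paragraph{Step 1: $\rho>\rho_0$ at every pure equilibrium.}
With probability $1-o(1)$, against each action there are at least $\sqrt N$ actions of rank at most $2/\sqrt N$. Fix a profile and condition on the payoffs $u(\cdot,a^*)$ and $u(\cdot,b^*)$. Assume that they have this property and make the profile an equilibrium. Each of the $N^2$ profiles is an equilibrium with probability $N^{-2}$. So it suffices to show that the conditional probability of $\rho\le\rho_0$ is uniformly $o(1)$.

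Draw independent sizes $k_b$ with $\Pr(k_b=k)=k\theta(k)/\kappa$, and let $\phi(b)=\phi_{k_b}(b)$. The value $\phi(b)$ depends only on $k_b$ and $u(\cdot,b)$. These values are therefore independent, with a common law within each population.

With probability at least $1-1/N$, one of the $\sqrt N$ actions above also has rank at most $L/\sqrt N$ against $b$. In that case $z(\phi(b),b)\le\Lambda L/\sqrt N$ by \eqref{eq:rank}. Thus, for every $a$,
\[
\Pr(\phi(b)=a)\le\Lambda L/\sqrt N+1/N\le N^{-1/3}.
\]

Let $Y$ be the number of cycles of $\phi$ in $A'$ whose length $2n$ satisfies $L^2\le n\le L^4$. The expected number of cycles of length $2n$ is $1/n$ times the probability that $2n$ independent draws, $n$ from each of the two laws, are distinct and lie in $A'$. This probability is $1-o(1)$, so $\mathbb EY\to\infty$. Two different cycles of a map are disjoint, and disjoint cycles occur independently. Hence $\mathbb E[Y(Y-1)]\le(\mathbb EY)^2$, and Chebyshev's inequality gives $\Pr(Y=0)\le1/\mathbb EY=o(1)$.

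On the other hand, given any payoffs for which $\rho\le\rho_0$, the expectation of $Y$ is at most
\[
\sum_{n\ge L^2}\operatorname{tr}P^{2n}\le2N\sum_{n\ge L^2}\rho_0^{2n}=o(1).
\]
So $\Pr(\rho\le\rho_0)\le\Pr(Y=0)+\Pr(Y\ge1,\ \rho\le\rho_0)=o(1)$.

\paragraph{Step 2: escape.}
By the Perron--Frobenius theorem, there is a nonzero vector $h\ge0$ with $Ph=\rho h$. Let $V(p)=\sum_{a\in A'}h(a)p(a)$. Fix $\delta>0$ with $(1-\delta)^K\kappa\rho_0>1$. Suppose that $p$ is within $\delta$ of the equilibrium. Counting only the samples that have exactly one entry in $A'$, we get
\[
V(w(p))\ge(1-\delta)^K\kappa\sum_{b\in A'}p(b)\,(Ph)(b)\ge(1-\delta)^K\kappa\rho_0\,V(p).
\]
Thus $V$ grows exponentially while the trajectory stays within $\delta$ of the equilibrium. Since $V$ is bounded, and is positive at interior states, an interior trajectory must leave this neighborhood. \qed

\end{document}
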